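\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Divided They Fall (and by How Much):\\ Payoffs in Multiplayer Lotto and Blotto Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the range of equilibrium payoffs in the General Lotto game with any number of players, arbitrary budgets, and commonly valued battlefields. All equilibrium payoffs lie on one line segment, whose endpoints we identify, and they fill it as the battlefields become small. The richest player does best when her rivals all fight everywhere and worst when they split the territory. Payoffs are unique if and only if there are two players, or one battlefield, or a tie for the largest budget. The same segment describes the Colonel Blotto game with many small battlefields.
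\end{abstract}

\begin{quote}\footnotesize
For being distracted in opinions concerning the best use and application of their strength, they do not help, but hinder one another; and reduce their strength by mutual opposition to nothing.

\hfill---\,\citet[Ch.~XVII]{Hobbes}
\end{quote}

\section{Introduction}

A large party that faces two small ones benefits whenever they campaign in the same district, since part of what each spends then goes to defeating the other. Its share of the seats should therefore depend on where its opponents choose to fight as well as on how much money they have. But those choices are made in equilibrium, and it is unclear how much room equilibrium leaves for them.

The standard model of such competition is the Colonel Blotto game. Players spread fixed budgets over battlefields, and each battlefield goes to whoever spends the most there. In the General Lotto game, budgets need only hold in expectation. With two players who value the battlefields alike, Lotto has a famous solution: if the budgets are \(m_0\ge m_1\), the weaker player wins a share \(m_1/(2m_0)\) of the total value. For three or more players with unequal budgets and several battlefields, no counterpart of this formula has been available.

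We provide one. Call the richest player the \emph{leader} and the others her \emph{rivals}, and let \(M\) be the rivals' combined budget. In every equilibrium, each rival \(j\) wins the share
\[
\frac{m_j}{m_0+(1+\rho)M},
\]
where \(\rho\ge0\) is a premium earned by the leader. This much follows from known facts about all-pay auctions. The substance of the problem is to find out which premiums can occur.

Our main result is that the premium lies in an interval \([\rho_-,\rho_+]\) that depends only on the budgets, and that neither endpoint can be improved. At the lower end, the leader gets her proportional share or her payoff against a single merged opponent, whichever is larger. The upper end solves a system of piecewise polynomial equations, and it is reached when the same strategies are used on every battlefield. \textbf{The leader does best when her rivals do not specialize at all.}

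The interval can be wide. With budgets \((11,6,6)\), the leader's share ranges from \(11/23\) to \(5/9\). \textbf{Budgets alone do not decide whether she expects to win more than half.} Our second result shows that the same interval governs the Blotto game, with its hard budgets, when each battlefield is small.

Two limits should be stated at the outset. We assume throughout that the players agree on the battlefields' values. And when some battlefields are large, our bounds still hold for Lotto, with the upper one exact, but we do not determine the lowest equilibrium premium and we make no claim about Blotto.

\S\ref{sec:related} reviews earlier work and \S\ref{sec:model} defines the games. \S\ref{sec:char} contains the two theorems. \S\ref{sec:cs} examines how the interval responds to the budgets. Proofs are collected in Appendices~\ref{app:char} and~\ref{app:cs}.

\subsection{Related Work}\label{sec:related}

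Two-player Blotto and Lotto games have been studied for a century.\footnote{The Blotto game is due to \citet{Borel}. \citet{Roberson} solves it for unequal budgets and equal battlefields. On Lotto, see \citet{BellCover}, \citet{SahuguetPersico}, \citet{Hart}, and \citet{KovenockRoberson}.} Much less is known with more players. \citet{Myerson} solves the symmetric Lotto game, and \citet{BEJ} construct Blotto equilibria for players with equal budgets. For unequal budgets, computing an equilibrium of the discrete multiplayer game to inverse-polynomial accuracy is PPAD-complete, even with common values \citep{BichlerGhosh}.

The closest paper is \citet{Liu}, who study multiplayer Lotto with unequal budgets and player-specific values. They prove that an equilibrium exists. For one battlefield, they describe the supports, give a system of equations for the equilibrium, and prove uniqueness when the two largest budgets are equal. For several battlefields, they solve the symmetric case and give an example with multiple equilibria. Our Definition~\ref{def:profile} is their one-battlefield structure written in quantiles. What we add is the comparison between different ways of playing several battlefields (Lemma~\ref{lem:compare}) and the sharp range of payoffs that follows from it.

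Multiplicity enters through the all-pay auction. \citet{BKV} show that it has a continuum of equilibria when several bidders share the second-highest valuation, and we use their classification. In an auction such a tie is a knife-edge case. Here valuations are reciprocals of Lagrange multipliers, and the rivals' multipliers are tied in every equilibrium.

Finally, we pass from Lotto to Blotto in the usual way, by coupling a player's bids so that their sum is constant.\footnote{See \citet{Hart}, \citet{BEJ}, and \citet{PRL}. \citet{VLS} use Lotto strategies to build approximate two-player Blotto equilibria with many battlefields.} Our coupling rests on a theorem of \citet{MWW} about sums of uniform random variables. The passage back uses a rounding argument of Shapley--Folkman type and a limit argument familiar from discontinuous games.\footnote{See \citet{Starr} and \citet{Reny}, respectively.}

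\section{Model}\label{sec:model}

The players are \(0,1,\dots,n\), where \(n\ge1\), and their budgets are \(m_0\ge m_1\ge\dots\ge m_n>0\). Player \(0\) is the leader. Write \(m\coloneqq(m_1,\dots,m_n)\). For \(e\in\mathbb R^n_+\), let \(|e|\coloneqq\sum_je_j\), and set \(M\coloneqq|m|\).

Battlefields \(\ell=1,\dots,L\) have values \(v_\ell>0\) that sum to one, and \(\|v\|\coloneqq\max_\ell v_\ell\). We measure bids per unit of value, so a bid of \(x\ge0\) on battlefield \(\ell\) costs \(v_\ell x\). Each player \(i\), independently of the others, draws a random vector of bids \((X_{i\ell})_\ell\). The highest bid wins each battlefield, with ties broken uniformly at random. A player's payoff is the expected value that she wins.

The two games differ only in the budget constraint. In the \emph{Blotto game}, \(\sum_\ell v_\ell X_{i\ell}\le m_i\) must hold almost surely. In the \emph{Lotto game}, it must hold in expectation. Equilibrium means Nash equilibrium.

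Let \(F_{i\ell}\) be the distribution function of \(X_{i\ell}\). We call its mean \(e_{i\ell}\) the player's \emph{outlay} on \(\ell\), and we write \(e^\ell\coloneqq(e_{1\ell},\dots,e_{n\ell})\) for the rivals' outlays. If \(W_{i\ell}(x)\) is the probability that \(i\) wins \(\ell\) by bidding \(x\), her payoff is \(\sum_\ell v_\ell\int W_{i\ell}\,dF_{i\ell}\). It depends only on the marginal distributions.

For \(\rho\ge0\), define \(b(\rho)\coloneqq m_0+(1+\rho)M\), and define the payoff vector \(\pi(\rho)\) by
\[
\pi_0(\rho)\coloneqq\frac{m_0+\rho M}{b(\rho)}
\qquad\text{and}\qquad
\pi_j(\rho)\coloneqq\frac{m_j}{b(\rho)}\quad(j\ge1).
\]
These vectors lie on a line, and \(\pi_0\) is strictly increasing in \(\rho\).

\section{Equilibrium Characterization}\label{sec:char}

Our aim is to compare all the ways in which the rivals can distribute themselves over the battlefields. The obstacle is that a change in where one rival spends alters every player's bids, including the leader's. We first describe play on a single battlefield. We then find a coordinate in which the battlefields can be averaged.

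Attaching a multiplier to each budget turns every battlefield into an all-pay auction. It turns out that the rivals share a valuation \(b\), while the leader's is \((1+\rho)b\). When \(\rho>0\), the equilibria of this auction take the following form.

\begin{definition}\label{def:profile}
Let \(\rho,b>0\) and \(c\coloneqq\rho b\). Choose \(a\in(0,1]^n\) with \(\prod_ja_j=\rho/(1+\rho)\), and let \(u\colon[0,b]\to[\min_ja_j,1]\) be the inverse of
\[
\chi(q)\coloneqq(b+c)\prod_{j=1}^n\max\{q,a_j\}-c,\qquad \min_ja_j\le q\le1.
\]
The associated \emph{\((\rho,b)\)-profile} consists of the distribution functions on \([0,b]\)
\[
F_0(x)\coloneqq\frac{(b+c)x}{b(x+c)}\,u(x)
\qquad\text{and}\qquad
F_j(x)\coloneqq\max\{u(x),a_j\}\quad(j\ge1).
\]
\end{definition}

Rival \(j\) bids zero with probability \(a_j\). Otherwise she bids above the threshold \(d_j\coloneqq\chi(a_j)\), so her outlay is \(e_j=\int_{a_j}^1\chi(q)\,dq\). We verify in the appendix that
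\begin{equation}\label{eq:outlay}
e_0=b-(1+\rho)|e|,\qquad e_0>\max_{j\ge1}e_j,\qquad\text{and}\qquad b\le2(1+\rho)|e|,
\end{equation}
with equality in the last relation when only one rival is active.

\begin{lemma}\label{lem:reduce}
Every Lotto equilibrium exhausts the budgets and is of one of two kinds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The payoff is \(\pi(0)\), and on each battlefield some rival's outlay is at least the leader's.
\item For some \(\rho>0\), each battlefield carries a \((\rho,b(\rho))\)-profile, and \(\sum_\ell v_\ell e^\ell=m\).
\end{enumerate}
Conversely, any collection of profiles as in \textup{(b)} is an equilibrium, and its payoff is \(\pi(\rho)\).
\end{lemma}

The proof is in Appendix~\ref{app:reduce}. The vector \(a\) may differ across battlefields, so we must understand weighted averages of profiles with the same \((\rho,b)\). Call a finite family of such profiles, with positive weights summing to one, a \emph{\((\rho,b)\)-mixture}. Its outlays are the weighted averages of its components' outlays.

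Consider first one profile, and let \(y(x)\coloneqq\int_x^b\xi\,du(\xi)\). This is what a rival with threshold at most \(x\) spends on bids above \(x\). In particular, \(e_j=y(d_j)\). Let \(R(x)\) be the rivals' total outlay on bids below \(x\). Since \(\prod_{j\ge1}F_j=(x+c)/(b+c)\), and since \(F_j=u\) wherever \(F_j\) increases,
\begin{equation}\label{eq:R}
R(x)=\sum_{j=1}^n\bigl(e_j-y(x)\bigr)^+
\qquad\text{and}\qquad
R'(x)=\frac{xu(x)}{x+c}.
\end{equation}
The second equation and the definition of \(y\) are linear, so they survive averaging over a mixture. The first is convex, so averaging turns it into an inequality. This inequality is the only trace that specialization leaves.

Now let \(u,y,R\) denote the averages over a mixture with outlays \(e_0\) and \(e\), and use cumulative spending \(z=R(x)\in(0,|e|]\) as the coordinate. Set
\[
r(z)\coloneqq\frac cx
\qquad\text{and}\qquad
\mu(z)\coloneqq xu(x)+y(x)-(1+r(z))z.
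\]
Let \(Y(z)\in[0,\max_je_j]\) solve \(\sum_j(e_j-Y)^+=z\). We show that
\begin{equation}\label{eq:ode}
-r'\ge\frac{r(1+r)}{\mu+(1+r)z-Y(z)},\qquad \mu'=-zr',\qquad r(|e|)=\rho,\quad\mu(|e|)=e_0,
\end{equation}
with equality for a single profile. The individual battlefields have disappeared from this system. A single profile solves a terminal-value problem, and a mixture satisfies the corresponding differential inequality. Comparing the two gives the central step of the paper.

\begin{lemma}\label{lem:compare}
Suppose that a \((\rho,b)\)-mixture and a \((\rho^*,b^*)\)-profile give each rival the same outlay, and that \(\rho\ge\rho^*\). Then the leader's outlays satisfy \(e_0\ge e_0^*\). Equality requires that \(\rho=\rho^*\) and that all components of the mixture be identical.
\end{lemma}

The proof is in Appendix~\ref{app:compare}. In words, it costs the leader more to sustain a given premium against specialized rivals. Applied to single profiles, the lemma also shows that this cost is a well-defined function of the rivals' outlays.

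\begin{proposition}\label{prop:gauge}
For each \(\rho>0\) and nonzero \(e\in\mathbb R^n_+\), there is exactly one \(b\) for which some \((\rho,b)\)-profile has rival outlays \(e\). Denote it by \(\Phi_\rho(e)\), and let
\[
\Psi_\rho(e)\coloneqq\Phi_\rho(e)-(1+\rho)|e|
\]
be the leader's outlay. Both functions are continuous in \((\rho,e)\). In \(e\), they are symmetric, homogeneous of degree one, and subadditive, strictly so on vectors that are not proportional. Moreover, \(\rho\mapsto\Psi_\rho(e)\) is an increasing bijection from \((0,\infty)\) onto \((\max_je_j,\infty)\).
\end{proposition}

We can now name the endpoints. Let
\[
\rho_-\coloneqq\max\left\{0,\frac{m_0}{M}-1\right\}.
\]
If \(m_0=m_1\), let \(\rho_+\coloneqq0\). Otherwise, let \(\rho_+\) be the solution of \(\Psi_\rho(m)=m_0\). Equivalently, it is the only \(\rho>0\) for which some \(a\in(0,1]^n\) satisfies
\begin{equation}\label{eq:system}
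\prod_{k=1}^na_k=\frac{\rho}{1+\rho}
\quad\text{and}\quad
\int_{a_j}^1\Bigl[(1+\rho)\prod_{k=1}^n\max\{q,a_k\}-\rho\Bigr]dq=\frac{m_j}{b(\rho)}\quad(j\ge1).
\end{equation}

\begin{theorem}\label{thm:lotto}
Fix the budgets.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every \(v\), every Lotto equilibrium has payoff \(\pi(\rho)\) for some \(\rho\in[\rho_-,\rho_+]\).
\item Let \(m_0>m_1\). For every \(v\), \(\pi(\rho_+)\) is an equilibrium payoff. An equilibrium attains it if and only if it uses the same profile on all battlefields. If \(n\ge2\) and \(L\ge2\), then \(\pi(\rho)\) is also an equilibrium payoff for all \(\rho<\rho_+\) close enough to \(\rho_+\).
\item For every \(\eta>0\) there is \(\delta>0\) such that, whenever \(\|v\|\le\delta\), \(\pi(\rho)\) is an equilibrium payoff for every \(\rho\) with \(\rho_-+\eta\le\rho\le\rho_+\).
\end{enumerate}
In particular, all Lotto equilibria have the same payoff if and only if \(n=1\), \(L=1\), or \(m_0=m_1\).
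\end{theorem}

The proof is in Appendix~\ref{app:lotto}. When \(n=1\), the last relation in \eqref{eq:outlay} gives \(\Psi_\rho(m)=(1+\rho)m_1\). The endpoints then coincide, and we recover the two-player payoff \(m_1/(2m_0)\).

With several rivals, the lower endpoint reflects the least overlap that equilibrium permits. If \(m_0\ge M\), the rivals can keep almost entirely to separate territories, and the leader's payoff approaches \(1-M/(2m_0)\), as if they had merged. If \(m_0<M\), partial separation is enough to push her premium toward zero.

The conclusion survives hard budget constraints.

\begin{theorem}\label{thm:blotto}
Fix the budgets. For every \(\eta>0\) there is \(\delta>0\) such that the following hold whenever \(\|v\|\le\delta\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(\rho_-+\eta\le\rho\le\rho_+\), the Blotto game has an exact equilibrium with payoff \(\pi(\rho)\).
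\item Every Blotto equilibrium payoff is within \(\eta\) of the segment \(\{\pi(\rho)\colon\rho_-\le\rho\le\rho_+\}\).
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:blotto}.

\section{Comparative Statics}\label{sec:cs}

The leader's lowest payoff, \(\pi_0(\rho_-)\), depends on her rivals only through their total budget. Her highest payoff also depends on how that total is divided. Say that \(m'\) is \emph{more fragmented} than \(m\) if, after padding with zeros to a common length, \(m'\) is a convex combination of permutations of \(m\). Splitting one rival into two is an example. So is narrowing the gap between two rivals' budgets by a transfer.

\begin{proposition}\label{prop:cs}
The endpoint \(\rho_+\) is strictly increasing in \(m_0\). If \(m\) is replaced by a more fragmented vector, then \(\pi_0(\rho_-)\) is unchanged and \(\pi_0(\rho_+)\) weakly increases.
\end{proposition}

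The proof is in Appendix~\ref{app:cs}. Fragmentation creates more opportunities for the rivals to bid against one another, but it does not force them to do so. It therefore widens the leader's range only at the top.

To illustrate, take budgets \((11,6,6)\). Since \(11<12\), we have \(\rho_-=0\). System \eqref{eq:system} is solved by \(\rho=1/3\) and \(a_1=a_2=1/2\). Indeed, \(b(1/3)=27\), so \(\chi(q)=36q^2-9\), and \(\int_{1/2}^1\chi(q)\,dq=6\). The payoffs thus range from
\[
\left(\tfrac{11}{23},\tfrac6{23},\tfrac6{23}\right)
\qquad\text{to}\qquad
\left(\tfrac59,\tfrac29,\tfrac29\right).
\]
With small enough battlefields, any given point strictly between these two is the payoff of an exact equilibrium in both games.

\begin{thebibliography}{99}\small

\bibitem[Baye et~al.(1996)]{BKV} Baye, M.~R., D.~Kovenock, and C.~G. de~Vries (1996). The all-pay auction with complete information. \emph{Economic Theory} 8, 291--305.

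\bibitem[Bell and Cover(1980)]{BellCover} Bell, R.~M. and T.~M. Cover (1980). Competitive optimality of logarithmic investment. \emph{Mathematics of Operations Research} 5, 161--166.

\bibitem[Bichler and Ghosh(2026)]{BichlerGhosh} Bichler, M. and A.~Ghosh (2026). The complexity of discrete Colonel Blotto games. arXiv:2612.00487.

\bibitem[Boix-Adser\`a et~al.(2020)]{BEJ} Boix-Adser\`a, E., B.~L. Edelman, and S.~Jayanti (2020). The multiplayer Colonel Blotto game. arXiv:2002.05240.

\bibitem[Borel(1921)]{Borel} Borel, \'E. (1921). La th\'eorie du jeu et les \'equations int\'egrales \`a noyau sym\'etrique. \emph{Comptes Rendus de l'Acad\'emie des Sciences} 173, 1304--1308.

\bibitem[Hart(2008)]{Hart} Hart, S. (2008). Discrete Colonel Blotto and General Lotto games. \emph{International Journal of Game Theory} 36, 441--460.

\bibitem[Hobbes(1651)]{Hobbes} Hobbes, T. (1651). \emph{Leviathan}.

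\bibitem[Kovenock and Roberson(2021)]{KovenockRoberson} Kovenock, D. and B.~Roberson (2021). Generalizations of the General Lotto and Colonel Blotto games. \emph{Economic Theory} 71, 997--1032.

\bibitem[Liu et~al.(2024)]{Liu} Liu, Y., B.~Ni, W.~Shen, Z.~Wang, and J.~Zhang (2024). Multiplayer General Lotto game. arXiv:2401.14613.

\bibitem[Mao et~al.(2019)]{MWW} Mao, T., B.~Wang, and R.~Wang (2019). Sums of standard uniform random variables. \emph{Journal of Applied Probability} 56, 918--936.

\bibitem[Myerson(1993)]{Myerson} Myerson, R.~B. (1993). Incentives to cultivate favored minorities under alternative electoral systems. \emph{American Political Science Review} 87, 856--869.

\bibitem[Perchet et~al.(2022)]{PRL} Perchet, V., P.~Rigollet, and T.~Le~Gouic (2022). An algorithmic solution to the Blotto game using multi-marginal couplings. arXiv:2202.07318.

\bibitem[Reny(1999)]{Reny} Reny, P.~J. (1999). On the existence of pure and mixed strategy Nash equilibria in discontinuous games. \emph{Econometrica} 67, 1029--1056.

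\bibitem[Roberson(2006)]{Roberson} Roberson, B. (2006). The Colonel Blotto game. \emph{Economic Theory} 29, 1--24.

\bibitem[Sahuguet and Persico(2006)]{SahuguetPersico} Sahuguet, N. and N.~Persico (2006). Campaign spending regulation in a model of redistributive politics. \emph{Economic Theory} 28, 95--124.

\bibitem[Starr(1969)]{Starr} Starr, R.~M. (1969). Quasi-equilibria in markets with non-convex preferences. \emph{Econometrica} 37, 25--38.

\bibitem[Vu et~al.(2019)]{VLS} Vu, D.~Q., P.~Loiseau, and A.~Silva (2019). Approximate equilibria in generalized Colonel Blotto and generalized Lottery Blotto games. arXiv:1910.06559.

\end{thebibliography}

\appendix

\section{Equilibrium Characterization (Section~\ref{sec:char}) Proofs}\label{app:char}

\subsection{Proof of Lemma~\ref{lem:reduce}}\label{app:reduce}

In the all-pay auction with valuations \(1/\gamma_i>0\), player \(i\) maximizes her probability of winning minus \(\gamma_i\) times her bid. Let \(b\) be the second-highest valuation and \(b+c\) the highest, so \(c\ge0\). We use the following facts, which hold in every equilibrium \citep[Theorems~1 and~2]{BKV}.
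\begin{enumerate}[label=(F\arabic*)]
\item Players with valuation below \(b\) bid zero. Players with valuation \(b\) have net payoff zero.
\item There is a continuous function \(u\) on \([0,b]\), with \(u(b)=1\), such that every player with valuation \(b\) has a distribution function of the form \(\max\{u,a_j\}\). At least one of them uses \(u\) itself, and at least two do if \(c=0\).
\item If \(c>0\), then \(u\) is strictly increasing, and the player with the highest valuation has an atomless distribution with support \([0,b]\).
\end{enumerate}

\begin{claim}\label{cl:profile}
When player \(0\) has valuation \((1+\rho)b>b\) and the others have valuation \(b\), the equilibria of the auction are exactly the \((\rho,b)\)-profiles. In each of them, rival \(j\) wins with probability \(e_j/b\), and \eqref{eq:outlay} holds.
\end{claim}

\begin{proof}
In an equilibrium, (F2), (F3), and player \(0\)'s indifference give \(\prod_{j\ge1}F_j=(x+c)/(b+c)\) on \([0,b]\). A rival who uses \(u\) earns zero, so \(F_0\prod_{j\ge1}F_j/u=x/b\). With \(a_j\coloneqq F_j(0)\), these are the formulas of Definition~\ref{def:profile}.

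Conversely, take a profile. A bid \(x\in(0,b]\) by player \(0\) wins with probability \((x+c)/(b+c)\), so all such bids give her the same net payoff. Bidding zero or more than \(b\) gives no more. A bid \(x\in[0,b]\) by rival \(j\) wins with probability \((x/b)u(x)/F_j(x)\le x/b\), with equality on her support, and higher bids have negative net payoff. Hence the profile is an equilibrium.

The winning probabilities are therefore \((e_0+c)/(b+c)\) and \(e_j/b\). They sum to one, which gives \(e_0=b-(1+\rho)|e|\). The largest rival outlay is the mean of \(u\), so
\begin{equation}\label{eq:gap}
e_0-\max_{j\ge1}e_j=\int_0^b\bigl(u(x)-F_0(x)\bigr)dx=\int_0^bu(x)\frac{c(b-x)}{b(x+c)}\,dx>0.
\end{equation}
Finally, \(|e|\) is at least the mean of the highest rival bid, which is
\[
\int_0^b\frac{b-x}{b+c}\,dx=\frac{b}{2(1+\rho)}.
\]
The two are equal when only one rival is active.
\end{proof}

Given a multiplier \(\gamma_i\), define player \(i\)'s \emph{regret} on battlefield \(\ell\) as
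\[
\mathrm{reg}_{i\ell}\coloneqq\sup_{x\ge0}\bigl(W_{i\ell}(x)-\gamma_ix\bigr)-\int\bigl(W_{i\ell}(x)-\gamma_ix\bigr)dF_{i\ell}(x)\ge0.
\]
We state the next claim for approximate equilibria, since we will need that version later.

\begin{claim}\label{cl:mult}
There are \(\varepsilon_0,\gamma_{\min}>0\), depending only on the budgets, with the following property. If no player can gain more than \(\varepsilon\in[0,\varepsilon_0]\) by deviating from given Lotto strategies, then there are \(\gamma_i\in[\gamma_{\min},1/m_i]\) such that, for each \(i\),
\begin{equation}\label{eq:regret}
\sum_\ell v_\ell\,\mathrm{reg}_{i\ell}+\gamma_i\Bigl(m_i-\sum_\ell v_\ell e_{i\ell}\Bigr)\le\varepsilon.
\end{equation}
\end{claim}

\begin{proof}
Let \(V_i(s)\) be the supremum of \(i\)'s Lotto payoffs with budget \(s\) against the others' strategies. This function is concave and nondecreasing, with values in \([0,1]\). It has a supergradient \(\gamma_i\in[0,1/m_i]\) at \(m_i\), and then
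\[
V_i(m_i)-\gamma_im_i=\sup_{s\ge0}\bigl(V_i(s)-\gamma_is\bigr)=\sum_\ell v_\ell\sup_{x\ge0}\bigl(W_{i\ell}(x)-\gamma_ix\bigr).
\]
So the left side of \eqref{eq:regret} equals \(V_i(m_i)\) minus \(i\)'s payoff, which is at most \(\varepsilon\).

Let \(T\coloneqq m_0+M\). By Markov's inequality, \(\sum_\ell v_\ell W_{k\ell}(x)\ge1-T/x\) for every player \(k\) and every \(x>0\). Thus \(V_i(m_i)\ge1-T/x-\gamma_ix\). Any other player \(k\) can bid \(2T\) everywhere with probability \(m_k/(2T)\), so \(V_k(m_k)\ge m_n/(4T)\). But \(V_i(m_i)+V_k(m_k)\le1+2\varepsilon\). With \(\varepsilon_0\coloneqq m_n/(16T)\) and \(x=T/\varepsilon_0\), we get \(\gamma_i\ge\varepsilon_0^2/T\).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Apply Claim~\ref{cl:mult} with \(\varepsilon=0\). All budgets are exhausted, and each battlefield carries an equilibrium of the auction with valuations \(1/\gamma_i\). Every budget is positive, so by (F1) no valuation is below \(b\).

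If \(c=0\), then (F1) shows that player \(i\)'s Lotto payoff is \(m_i/b\). Payoffs sum to one, so they equal \(\pi(0)\). By (F2), some rival uses \(u\) on each battlefield, and nobody has a larger outlay there. This is case (a).

If \(c>0\), then by \eqref{eq:gap} the player with the highest valuation has a strictly larger budget than any other, so she is the leader. By Claim~\ref{cl:profile}, each battlefield carries a \((\rho,b)\)-profile with \(\rho=c/b\). Averaging \eqref{eq:outlay} gives \(b=b(\rho)\). This is case (b).

Conversely, in a collection as in (b), the leader also exhausts her budget, by \eqref{eq:outlay}. Each player maximizes her payoff minus \(\gamma_i\) times her spending, so no deviation within her budget is profitable. Rival \(j\) receives \(m_j/b(\rho)\), and the leader receives the rest.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:compare}}\label{app:compare}

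Let the mixture have weights \(v_\ell\), and index its components' objects by \(\ell\). Write \(u,y,R\) for the weighted averages, \(e\) for the rivals' average outlays, and \(\bar e\coloneqq\max_{j\ge1}e_j\). By \eqref{eq:R}, \(R'(x)=xu(x)/(x+c)>0\) on \((0,b]\). So \(z=R(x)\) is a \(C^1\) change of variable onto \((0,|e|]\). For \(z\in(0,|e|]\), \(r>0\), and \(\mu\ge\bar e\), define
\[
g(z,r,\mu)\coloneqq\frac{r(1+r)}{\mu+(1+r)z-Y(z)}=\frac{r}{z+\dfrac{\mu-Y(z)}{1+r}}.
\]
Since \(Y\le\bar e\), we have \(\partial_rg>0\) and \(\partial_\mu g<0\) on this domain.

\begin{claim}\label{cl:ode}
The pair \((r,\mu)\) satisfies \eqref{eq:ode}, and \(\mu(z)\ge\mu(0^+)\ge\bar e\). The equality \(-r'=g(z,r,\mu)\) holds for all \(z\) if and only if all components are identical, in which case \(\mu(0^+)=\bar e\).
\end{claim}

\begin{proof}
The function \(xu(x)+y(x)\) has derivative \(u(x)\) in \(x\), and hence derivative \((x+c)/x=1+r\) in \(z\). It follows that \(\mu'=-zr'\). Also,
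\begin{equation}\label{eq:exact}
-r'=\frac{c}{x^2}\cdot\frac{x+c}{xu(x)}=\frac{r(1+r)}{\mu+(1+r)z-y(x)}>0,
\end{equation}
so \(\mu\) is increasing. Because \(R(x)\le x^2/(2c)\), the product \(rz\) vanishes as \(z\downarrow0\). Therefore
\[
\mu(0^+)=y(0)=\sum_\ell v_\ell\max_{j\ge1}e_{j\ell}\ge\bar e,
\]
with equality if the components are identical. At \(z=|e|\) we have \(x=b\), so \(r=\rho\) and \(\mu=b-(1+\rho)|e|=e_0\).

By \eqref{eq:R} and Jensen's inequality,
\begin{equation}\label{eq:jensen}
z=\sum_{j=1}^n\sum_\ell v_\ell\bigl(e_{j\ell}-y_\ell(x)\bigr)^+\ge\sum_{j=1}^n\bigl(e_j-y(x)\bigr)^+.
\end{equation}
Thus \(y(x)\ge Y(z)\), and \eqref{eq:exact} gives \(-r'\ge g(z,r,\mu)\). Equality holds exactly when it holds in \eqref{eq:jensen}, as it does for identical components.

Suppose, conversely, that \eqref{eq:jensen} is always an equality. Each \(y_\ell\) is strictly decreasing and \(e_{j\ell}=y_\ell(d_{j\ell})\), so \(e_{j\ell}-y_\ell(x)\) has the sign of \(x-d_{j\ell}\). If \(d_{j\ell}<x<d_{j\ell'}\) for some \(j,\ell,\ell'\), then \eqref{eq:jensen} is strict at \(x\). Hence the components have the same thresholds. The thresholds determine the profile, because \(u_\ell(b)=1\), \(a_{j\ell}=u_\ell(d_{j\ell})\), and
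\[
\#\{j\colon d_{j\ell}<x\}\,\frac{u_\ell'(x)}{u_\ell(x)}=\frac1{x+c}
\]
away from the thresholds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Let \((r^*,\mu^*)\) be the pair associated with the single profile. It has the same rival outlays as the mixture, and so the same \(Y\) and \(g\). Suppose \(e_0\le e_0^*\). We show that \(e_0=e_0^*\), that \(\rho=\rho^*\), and that the components are identical.

Set \(D\coloneqq r-r^*\) and \(E\coloneqq\mu^*-\mu\). Both are nonnegative at \(z=|e|\). By Claim~\ref{cl:ode},
\begin{equation}\label{eq:coop}
-D'\ge g(z,r,\mu)-g(z,r^*,\mu^*)=A(z)D+B(z)E
\qquad\text{and}\qquad
-E'=-zD'.
\end{equation}
Here \(A\) and \(B\) are the averages of \(\partial_rg\) and \(-\partial_\mu g\) along the segment joining \((r^*,\mu^*)\) to \((r,\mu)\). They are positive and continuous on \((0,|e|]\).

Fix \(z_0>0\) and integrate \eqref{eq:coop} backward from \(|e|\). For some constant \(C\), the negative parts satisfy
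\[
D^-(z)+E^-(z)\le C\int_z^{|e|}\bigl(D^-(s)+E^-(s)\bigr)ds\qquad\text{for all }z\in[z_0,|e|].
\]
By Gr\"onwall's inequality they vanish. Since \(z_0\) is arbitrary, \(D,E\ge0\) throughout, and \eqref{eq:coop} shows that \(E\) is nonincreasing.

But \(E(0^+)=\bar e-\mu(0^+)\le0\). Hence \(E\equiv0\), and in particular \(e_0=e_0^*\). Then \eqref{eq:coop} gives \(D'\equiv0\) and \(AD\le0\), so \(D\equiv0\) and \(\rho=\rho^*\). Finally, \((r,\mu)=(r^*,\mu^*)\) satisfies \(-r'=g(z,r,\mu)\) everywhere. By Claim~\ref{cl:ode}, the components are identical.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:gauge}}

\begin{claim}
The function \(\Phi\) is well defined, continuous, symmetric, and homogeneous.
\end{claim}

\begin{proof}
Fix \(\rho\) and take \(b=1\). The numbers \(\alpha_j\coloneqq\log a_j/\log(\rho/(1+\rho))\) range over the standard simplex. The map \(\alpha\mapsto e/|e|\) is continuous. It sends each face of the simplex into itself, because \(a_j=1\) implies \(e_j=0\). Such a map is onto: on the boundary it is homotopic to the identity along straight lines, so it has degree one. Rescaling \(b\) now produces any nonzero \(e\).

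If two profiles have the same \(\rho\) and \(e\), then Lemma~\ref{lem:compare}, applied in both directions, shows that they have the same \(e_0\). By \eqref{eq:outlay}, they have the same \(b\), and
\begin{equation}\label{eq:bounds}
(1+\rho)|e|\le\Phi_\rho(e)\le2(1+\rho)|e|.
\end{equation}
Symmetry and homogeneity follow from uniqueness.

For continuity, let \((\rho_k,e_k)\to(\rho,e)\), with \(\rho>0\) and \(e\ne0\), and choose corresponding profiles. By \eqref{eq:bounds} and the bound \(a_j\ge\rho_k/(1+\rho_k)\), their parameters \((b,a)\) stay in a compact subset of \((0,\infty)\times(0,1]^n\). Every limit point defines a profile with premium \(\rho\) and rival outlays \(e\). So \(\Phi_{\rho_k}(e_k)\to\Phi_\rho(e)\).
\end{proof}

\begin{claim}
For nonzero \(e,e'\in\mathbb R^n_+\), \(\Phi_\rho(e+e')\le\Phi_\rho(e)+\Phi_\rho(e')\), with equality only if they are proportional.
\end{claim}

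\begin{proof}
Let \(b\coloneqq\Phi_\rho(e)+\Phi_\rho(e')\) and \(w\coloneqq\Phi_\rho(e)/b\). There are \((\rho,b)\)-profiles with rival outlays \(e/w\) and \(e'/(1-w)\). Mix them with weights \(w\) and \(1-w\). The rivals' outlays are \(e+e'\), and the leader's is \(b-(1+\rho)|e+e'|\). By Lemma~\ref{lem:compare}, this is at least \(\Psi_\rho(e+e')\), with equality only if the two profiles coincide.
\end{proof}

Since \(\Psi_\rho\) and \(\Phi_\rho\) differ by a linear function, the same properties hold for \(\Psi\).

\begin{claim}
The map \(\rho\mapsto\Psi_\rho(e)\) increases strictly from \(\max_je_j\) to \(\infty\).
\end{claim}

\begin{proof}
Strict monotonicity is Lemma~\ref{lem:compare} for two single profiles. By \eqref{eq:gap} and \eqref{eq:bounds},
\[
0<\Psi_\rho(e)-\max_je_j\le\int_0^b\frac{c\,dx}{x+c}\le2(1+\rho)|e|\,\rho\log(1+1/\rho),
\]
which tends to zero with \(\rho\). On the other hand, \(u\le1\) and \eqref{eq:bounds} give
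\[
\Psi_\rho(e)=\int_0^b(1-F_0)\,dx\ge\int_0^b\frac{c(b-x)}{b(b+c)}\,dx=\frac{\rho b}{2(1+\rho)}\ge\frac{\rho|e|}2.\qedhere
\]
\end{proof}

Together, these claims establish the proposition.

\subsection{Proof of Theorem~\ref{thm:lotto}}\label{app:lotto}

By Lemma~\ref{lem:reduce} and Proposition~\ref{prop:gauge}, \(\pi(\rho)\) is an equilibrium payoff for a given \(\rho>0\) if and only if there are nonzero \(e^\ell\in\mathbb R^n_+\) with
\begin{equation}\label{eq:criterion}
\Phi_\rho(e^\ell)=b(\rho)\quad\text{for all }\ell
\qquad\text{and}\qquad
\sum_\ell v_\ell e^\ell=m.
\end{equation}

\begin{claim}
Part \textup{(i)} holds.
\end{claim}

\begin{proof}
In case (a) of Lemma~\ref{lem:reduce}, summing over battlefields gives \(m_0\le M\), so \(\rho=0=\rho_-\le\rho_+\). In case (b), averaging \eqref{eq:outlay} gives \(m_0>m_1\) and \(b(\rho)\le2(1+\rho)M\). The latter says that \(\rho\ge m_0/M-1\). Lemma~\ref{lem:compare} gives \(m_0\ge\Psi_\rho(m)\), so \(\rho\le\rho_+\).
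\end{proof}

\begin{claim}
Part \textup{(ii)} holds.
\end{claim}

\begin{proof}
Setting \(e^\ell=m\) for all \(\ell\) satisfies \eqref{eq:criterion} at \(\rho_+\). In any equilibrium with payoff \(\pi(\rho_+)\), equality holds in Lemma~\ref{lem:compare}, so the profiles are identical. Conversely, an equilibrium with identical profiles cannot be of kind (a), since \(m_0>m_1\). It is thus of kind (b) with \(\Psi_\rho(m)=m_0\), and so \(\rho=\rho_+\).

Now let \(n,L\ge2\). Choose a positive vector \(\tilde m\) close to \(m\) and not proportional to it. For \(s\in[0,1]\), let \(\xi_s\) be the multiple of \((1-s)m+s\tilde m\) with \(\Phi_\rho(\xi_s)=b(\rho)\), and let \(\zeta_s\coloneqq m-v_1\xi_s\). At \(\rho=\rho_+\), we have \(\zeta_0=(1-v_1)m\). Hence every \(\zeta_s\) is positive if \(\tilde m\) is close to \(m\) and \(\rho\) is close to \(\rho_+\). Define
\[
f_\rho(s)\coloneqq\Phi_\rho(\zeta_s)+\Phi_\rho(v_1\xi_s)-b(\rho).
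\]
For \(\rho<\rho_+\), homogeneity gives \(f_\rho(0)=\Psi_\rho(m)-m_0<0\). Strict subadditivity gives \(f_{\rho_+}(1)>0\), so \(f_\rho(1)>0\) for \(\rho\) near \(\rho_+\). Therefore \(f_\rho(s)=0\) for some \(s\). Assigning \(\xi_s\) to battlefield \(1\) and \(\zeta_s/(1-v_1)\) to all others satisfies \eqref{eq:criterion}.
\end{proof}

We prove part (iii) with an extra property that we will use for the Blotto game.

\begin{claim}\label{cl:fill}
For every \(\eta>0\) there are \(t_0,\delta>0\) such that, if \(\|v\|\le\delta\) and \(\rho_-+\eta\le\rho\le\rho_+\), some Lotto equilibrium has payoff \(\pi(\rho)\). It uses a common profile on a set of battlefields of total value at least \(t_0\), and in that profile \(e_j\ge m_j/8\) for every rival \(j\).
\end{claim}

\begin{proof}
We may assume that the range of \(\rho\) is nonempty. All constants below depend only on \(\eta\) and the budgets. Write \(b=b(\rho)\) and \(S\coloneqq\{e\colon\Phi_\rho(e)=b\}\). This set is path connected, being a radial image of the simplex, and \(|e|\le b\) on it.

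The set \(S\) contains \(\theta_+m\), where \(\theta_+\coloneqq b/\Phi_\rho(m)\). We have \(1\le\theta_+\le b/M\), because \(\rho\le\rho_+\). By the equality case of \eqref{eq:outlay}, \(S\) also contains, for each \(j\), the \emph{solo} vector whose only nonzero entry is \(\theta_-M\) in position \(j\), where
\[
\theta_-\coloneqq\frac{b}{2(1+\rho)M}\le1-\lambda,\qquad\lambda\coloneqq\frac{\eta}{2(1+\rho_+)}.
\]
The inequality holds because \(m_0/M\le1+\rho-\eta\).

Choose \(t_0>0\) with \(4t_0\,b(\rho_+)/M\le\lambda\). For \(\delta\le t_0\), reserve a set of battlefields of total value \(t\in[t_0,2t_0]\). List the others, and assign each in turn to a rival \(j\) who so far holds at most the fraction \(m_j/M\) of the value assigned. In every initial part of the list, each rival's holding is then within \(n\delta\) of her proportional share.

Start with the solo vector of its assigned rival on every unreserved battlefield. Going backward through the list, move these vectors one at a time to \(\theta_+m\) along paths in \(S\). The remainder
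\[
\zeta\coloneqq m-\sum_{\ell\text{ unreserved}}v_\ell e^\ell
\]
moves continuously. With \(s\coloneqq\sum_j\zeta_j/M\), we have \(\zeta=sm+O(\delta)\) throughout. At the start, \(s=1-(1-t)\theta_-\ge\lambda\ge2t\theta_+\). At the end, \(\zeta=sm\) exactly, with \(s=1-(1-t)\theta_+\le t\theta_+\).

Stop the path early if \(s\) reaches \(t\theta_+/2\). For small \(\delta\), we have \(\zeta\ge t_0m/4\) along the stopped path. Recall that \(\Phi_\rho(sm)=sb/\theta_+\) and that \(\Phi\) is uniformly continuous on compact sets. For small \(\delta\), therefore, \(\Phi_\rho(\zeta)>tb\) at the first point and \(\Phi_\rho(\zeta)\le tb\) at the last. At some point \(\Phi_\rho(\zeta)=tb\). Assigning \(\zeta/t\ge m/8\) to each reserved battlefield satisfies \eqref{eq:criterion}.
\end{proof}

It remains to check the last sentence of the theorem. If \(n=1\) or \(m_0=m_1\), then \(\rho_-=\rho_+\), and part (i) applies. If \(L=1\) and \(m_0>m_1\), then every equilibrium has payoff \(\pi(\rho_+)\) by part (ii). In all other cases, part (ii) gives a continuum of payoffs.\qed

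\subsection{Proof of Theorem~\ref{thm:blotto}}\label{app:blotto}

\citet{MWW} prove that, for \(k\ge3\), a distribution is the law of a sum of \(k\) arbitrarily dependent uniform variables on \([0,1]\) if and only if it is dominated in convex order by the uniform law on \([0,k]\). Any mean-zero law on \([-\beta,\beta]\) is dominated in convex order by the symmetric law on \(\{\pm3\beta/2\}\), and hence by the uniform law on \([-3\beta,3\beta]\). It is thus the law of a sum of three uniform variables on \([-\beta,\beta]\).

\begin{claim}\label{cl:mix}
For all \(\bar b,h,\kappa,t_0>0\) there is \(\delta>0\) with the following property. Suppose \(\|v\|\le\delta\) and each \(F_\ell\) is a distribution on \([0,\bar b]\). Suppose also that, on battlefields of total value at least \(t_0\), \(F_\ell\) equals a common law \(F\) with density at least \(\kappa\) on an interval \(I\) of length \(h\). Then there are \(X_\ell\sim F_\ell\) such that \(\sum_\ell v_\ell X_\ell\) is constant.
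\end{claim}

\begin{proof}
First, any laws on \([0,\bar b]\) can be coupled so that their weighted sum is within \(\bar b\delta\) of its mean. To see this, add the terms one at a time, each countermonotonically to the current sum. If two countermonotonic variables each range over an interval of length at most \(\bar b\delta\), so does their sum.

Fix an integer \(K\ge\max\{2,4/(\kappa h)\}\), and let \(w\coloneqq t_0/(6K)\) and \(\beta\coloneqq wh/4\). For \(\delta\le w\), we can form \(3K\) disjoint groups of battlefields with law \(F\), each group \(G\) having value \(w_G\in[w,w+\delta]\). Arrange the groups in \(K\) triples, and let \(T_k\) be the value of triple \(k\). Let \(\bar x\) be the mean of \(F\) and \(x_I\) the midpoint of \(I\). Define \(x_k\) by
\begin{equation}\label{eq:centers}
T_k(x_k-\bar x)=T_1(x_I-\bar x).
\end{equation}
For small \(\delta\), each \(x_k\) is within \(h/4\) of \(x_I\).

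For a group \(G\) in triple \(k\), let \(H_G\) be the uniform law on \([x_k-\beta/w_G,x_k+\beta/w_G]\subseteq I\). Its density is at most \(4/h\le K\kappa\). So \(\tilde H_G\coloneqq(KF-H_G)/(K-1)\) is a probability distribution on \([0,\bar b]\).

Draw a triple \(J\) uniformly at random. Given \(J\), assign the law \(\tilde H_G\) to each battlefield in a group \(G\) outside triple \(J\), and the law \(F_\ell\) to each ungrouped battlefield. Couple these so that their weighted sum differs from its conditional mean by \(Z\), where \(|Z|\le\bar b\delta\le\beta\). Then choose three variables \(U_G\), one for each group in triple \(J\), that are uniform on \([-\beta,\beta]\) given \(J\) and sum to \(-Z\). Set \(X_\ell\coloneqq x_J+U_G/w_G\) on these groups.

A battlefield in group \(G\) has law \(H_G/K+(1-1/K)\tilde H_G=F\), so the marginals are correct. Given \(J\), the weighted sum is constant. It differs from its unconditional mean by
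\[
T_J(x_J-\bar x)-\frac1{K-1}\sum_{k\ne J}T_k(x_k-\bar x),
\]
which is zero by \eqref{eq:centers}.
\end{proof}

\begin{claim}
Part \textup{(i)} holds.
\end{claim}

\begin{proof}
Take the Lotto equilibrium of Claim~\ref{cl:fill} and consider its common profile. Away from finitely many points, \(c\le\chi'\le n(b+c)\), so \(u'\ge1/(n(b+c))\). Since \(m_j/8\le e_j\le b(1-a_j)\), we have
\[
b-d_j\ge c(1-a_j)\ge\eta m_n/8.
\]
Rival \(j\) has density \(u'\) on \((d_j,b)\), and the leader has density at least \(u'/2\) on \((b/2,b)\). Thus Claim~\ref{cl:mix} applies to each player, with constants that depend only on \(\eta\) and the budgets.

For small \(\delta\), each player can therefore keep her Lotto marginals while spending exactly \(m_i\). Payoffs are unchanged, and every Blotto deviation is a Lotto deviation. So these strategies form a Blotto equilibrium.
\end{proof}

\begin{claim}\label{cl:round}
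In a Blotto equilibrium, no player can gain more than \(\|v\|\) by a Lotto deviation.
\end{claim}

\begin{proof}
The mean of \((X,W_{i\ell}(X))\) lies in the convex hull of the graph of \(W_{i\ell}\). So any Lotto deviation has the same cost and payoff as one with finite supports. Optimizing the probabilities on those supports is a linear program with \(L\) equality constraints and one budget inequality. It has an optimum with at most \(L+1\) positive variables, which randomizes on at most one battlefield. Bidding zero there gives a feasible Blotto strategy and loses at most \(\|v\|\).
\end{proof}

\begin{claim}
Part \textup{(ii)} holds.
\end{claim}

\begin{proof}
Take a sequence of Blotto equilibria with \(\delta_k\coloneqq\|v^k\|\to0\) whose payoffs converge to some \(p\). It suffices to show that \(p\) lies on the segment. By Claims~\ref{cl:mult} and~\ref{cl:round}, for large \(k\) there are multipliers \(\gamma^k\) satisfying \eqref{eq:regret} with \(\varepsilon=\delta_k\). Along a subsequence they converge to a positive vector \(\gamma\). By \eqref{eq:regret}, each player's expected spending converges to her budget.

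Call the vector of all players' outlays and winning probabilities on a battlefield its \emph{outcome}. Let \(\mathcal A\) be the set of equilibrium outcomes of the auction with valuations \(1/\gamma_i\). We first show that if one battlefield is chosen from each game, and all regrets on it tend to zero, then its outcome approaches \(\mathcal A\).

Regret is at least \(\int(\gamma_i^kx-1)^+dF_i^k\), so the bids are uniformly integrable. Given any subsequence, pass to a further one along which \(F_i^k\to F_i\) weakly, the outlays converge to the means \(e_i\) of the \(F_i\), and the winning probabilities converge to some \(q_i\). Let \(W_i(x)\) be the winning probability of bid \(x\) against the limiting opponents. If \(x>0\) is not an atom of any of them, then \(W_i^k(x)\to W_i(x)\), and so
\[
W_i(x)-\gamma_ix\le q_i-\gamma_ie_i.
\]
Since \(W_i\) is nondecreasing, approximation from the right extends this to all \(x\ge0\). Integrating gives \(\int W_i\,dF_i\le q_i\). Both sides sum to one over \(i\), so they are equal. Hence \((F_i)\) is an equilibrium of the auction with the limiting outcome. The same argument shows that \(\mathcal A\) is compact.

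By \eqref{eq:regret}, the battlefields on which some regret exceeds \(\sqrt{\delta_k}\) have total value at most \((n+1)\sqrt{\delta_k}\). Their contribution to spending also vanishes, because \(\gamma_i^ke_{i\ell}\le1+\mathrm{reg}_{i\ell}\). On the other battlefields, outcomes approach \(\mathcal A\) uniformly. Averaging, we find that the vector of budgets together with \(p\) lies in the convex hull of \(\mathcal A\).

Write it as a finite convex combination of points of \(\mathcal A\), and regard the weights as battlefield values. In the resulting Lotto game, every battlefield carries an auction equilibrium with the same multipliers, and all budgets are exhausted. This is a Lotto equilibrium with payoff \(p\). By Theorem~\ref{thm:lotto}(i), \(p\) lies on the segment.
\end{proof}

\section{Section~\ref{sec:cs} Proofs}\label{app:cs}

\begin{proof}[Proof of Proposition~\ref{prop:cs}]
The first statement holds because \(\Psi_\rho(m)\) increases strictly in \(\rho\), starting from \(m_1\).

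For the second, let \(m'\) be more fragmented than \(m\). The two vectors have the same total, so \(\rho_-\) and the function \(\pi_0\) are unchanged. Also \(\max_jm'_j\le m_1\), so player \(0\) remains the leader. If \(m_0=m_1\), the original \(\rho_+\) is zero and there is nothing more to prove.

Suppose then that \(m_0>m_1\). Padding with zeros does not affect \(\Psi_\rho\), since a rival with zero outlay has \(a_j=1\). By Proposition~\ref{prop:gauge}, \(\Psi_\rho\) is symmetric and convex. Hence \(\Psi_\rho(m')\le\Psi_\rho(m)\) for every \(\rho>0\), and the solution of \(\Psi_\rho(m')=m_0\) is at least that of \(\Psi_\rho(m)=m_0\). Since \(\pi_0\) is increasing, the result follows.
\end{proof}

\end{document}
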